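\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\So}[1]{S^{({\rm outer})}[#1]}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vp}{\varphi}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Outer Entropy without Symmetry\\[2mm]
and the Penrose Inequality in AdS$_3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\large\bf Abstract}
\begin{quote}\small
We determine the outer entropy of an arbitrary normal (untrapped) closed curve in three-dimensional gravity with a negative cosmological constant. The maximization runs over interiors of any orientable topology, containing any matter that obeys the dominant energy condition, and no symmetry is assumed. Two $SL(2,\mathbb R)$ monodromies, built from the expansions and twist of the curve, decide whether an HRT surface fits inside it and give the length of the largest one. This proves, in three dimensions, the conjecture that a vacuum interior is optimal. The upper bound is a sharp quasilocal Penrose inequality. Its limit at infinity is the spacetime Penrose inequality with angular momentum for asymptotically-AdS$_3$ initial data. We also derive an exact Clausius relation for the outer entropy along any outward flow of normal curves, including smooth normal cuts of a dynamical event horizon.
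\end{quote}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Hawking's area theorem~\cite{Hawking} and the Bekenstein-Hawking formula~\cite{Bekenstein} suggest that a growing black hole carries a coarse-grained entropy. Holography makes this precise. The fine-grained entropy of a boundary is the area of the Hubeny-Rangamani-Takayanagi (HRT) surface in Planck units~\cite{RT,HRT,Wall}. Engelhardt and Wall defined the {\it outer entropy} of a surface $\sigma$ by maximizing that quantity over all spacetimes with the same exterior of $\sigma$, and showed that for an apparent horizon it equals $A[\sigma]/4G\hbar$~\cite{EW1,EW2}.

For a normal surface, such as a typical cut of an event horizon, the maximization is harder. Nomura and Remmen obtained a formula when $\sigma$ is spherically symmetric~\cite{NR}. Bousso, Nomura, and Remmen gave a construction for nonspherical $\sigma$ in which the interior is empty of matter, and conjectured that it is optimal~\cite{BNR}. Wang identified the outer entropy with the Bartnik-Bray inner mass~\cite{Wang}, for which further lower bounds are known~\cite{McCormick,EKM}. A lower bound needs only one interior. An upper bound must control all of them, and it amounts to a quasilocal form of the spacetime Penrose inequality.

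In three dimensions there is a natural candidate for the answer. For pure gravity, Soni and Wall obtained an entropy bound from the Chern-Simons Wilson loops around $\sigma$, which in vacuum are unchanged by deformations of the curve~\cite{SW}. They announced that for normal surfaces the bound survives the addition of matter, deferring the argument to a companion paper; we know of no published proof. The Penrose inequality in AdS$_3$ is in a similar state. There is a holographic argument for it~\cite{EH}, a proof for null shells collapsing in empty AdS$_3$~\cite{BJ}, and there are positive-energy theorems~\cite{CCQW}. Recent preprints present proofs of the spacetime Penrose inequality for asymptotically-flat slices of dimension at least three and for asymptotically-AdS slices of dimension three~\cite{OAI1,OAI2}. These do not cover two-dimensional slices, and we will not use them.

In this paper we solve the maximization problem in three dimensions, for every normal curve and for arbitrary matter obeying the dominant energy condition. We give a criterion, in terms of the data on $\sigma$, that is necessary and sufficient for an HRT surface to fit inside. When it holds, the outer entropy equals the Wilson-loop expression of Ref.~\cite{SW}. The main new step is the upper bound. With matter present the Wilson loops change as the curve is deformed, and on a general slice the associated entropy can change in either direction. We identify a class of curves on which it is monotonic, and show that within this class $\sigma$ can be moved inward until its length is as close as we like to the value set by its own Wilson loops. The argument uses only the initial data, so it requires no form of cosmic censorship.

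We introduce the monodromies and their monotonicity properties in \Sec{sec:mono}. In \Sec{sec:outer} we recall the definition of the outer entropy and state the result. Section~\ref{sec:dual} contains the optimal interior and the proof that it is optimal, followed by special cases (among them the Penrose inequality) and the second law. Open questions are collected in \Sec{sec:concl}.

\section{Monodromy of Null Directions}
\label{sec:mono}

This section concerns classical initial data only. We associate two circle maps with a closed curve and find how the energy condition constrains them.

\subsection{Formalism and Review}

We work in $D=3$ with $\Lambda=-1$. An initial data set is a smooth oriented surface $\Omega$ with metric $g$, Gauss curvature ${\cal K}$, area form $\varepsilon$, covariant derivative $D$, and extrinsic curvature $K(Y,Z)=Z\cdot\nabla_Y n$, where $n$ is the future unit normal. The constraint equations define
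\be
\mu={\cal K}+\det K+1=8\pi G\,T(n,n),\qquad
j={\rm div}K-d\tr K=8\pi G\,T(n,\cdot).
\ee
As in Ref.~\cite{NR}, we impose the dominant energy condition on $T_{ab}$ with the cosmological constant subtracted ($\Lambda$DEC), so that $\mu\geq|j|$.

For a vector $u$ tangent to $\Omega$, let $u^\perp$ be its counterclockwise rotation by $\pi/2$. An oriented curve $\gamma$ has length $A[\gamma]$, unit tangent $t$, and unit normal $\nu$ with $t=\nu^\perp$. We call the side to which $\nu$ points the {\it outer} side, so the inner side is on the left. A prime denotes the derivative with respect to arclength $s$. Define
\be
\kappa=t\cdot D_t\nu,\qquad p=K(t,t),\qquad \omega=K(t,\nu).
\ee
The null normals $k=(n+\nu)/\sqrt2$ and $l=(n-\nu)/\sqrt2$ have expansions
\be
\theta_k=(p+\kappa)/\sqrt2,\qquad \theta_l=(p-\kappa)/\sqrt2,
\ee
and $\omega=-l\cdot\nabla_tk$ is the twist. A closed curve is {\it normal} if $\theta_k>0>\theta_l$ and {\it extremal} if $\theta_k=\theta_l=0$. We call it {\it weakly trapped} if either $\theta_k\leq0$ everywhere or $\theta_l\geq0$ everywhere. Changing the slice through the curve acts as a boost,
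\be
\theta_k\to e^{f}\theta_k,\qquad \theta_l\to e^{-f}\theta_l,\qquad \omega\to\omega+f'.
\label{eq:boost}
\ee

\subsection{Definition of the Monodromy Length}
\label{sec:def}

A unit vector $u$ tangent to $\Omega$ labels the null direction $n+u$. For a real parameter $\lambda$, set $K^\lambda=K-\lambda\varepsilon$ and define one-forms on the bundle of unit vectors,
\be
\varpi=u^\perp\cdot Du+K^\lambda(\cdot,u^\perp),\qquad \zeta=K^\lambda(\cdot,u).
\ee
We say that $u$ is {\it $\lambda$-transported} along a curve if $\varpi(t)=0$. For $\lambda=\pm1$, this is the action on null directions of the two Chern-Simons connections of AdS$_3$ gravity~\cite{AT,Witten}. Writing $u=\nu\cos\vp+t\sin\vp$, we have
\be
\varpi(t)=\vp'-F_\lambda(\vp),\qquad
F_\lambda(\vp)=-\kappa-p\cos\vp+(\omega+\lambda)\sin\vp,
\label{eq:F}
\ee
and $\zeta(t)=\partial_\vp F_\lambda$. At a corner of the curve, a transported $u$ is continuous, so $\vp$ drops by the turning angle. The equation $\vp'=F_\lambda(\vp)$ is the one obeyed by the direction of a solution $\psi=|\psi|(\sin\frac\vp2,\cos\frac\vp2)^T$ of
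\be
\psi'=\frac12\begin{pmatrix}\omega+\lambda&-\sqrt2\,\theta_k\\-\sqrt2\,\theta_l&-\omega-\lambda\end{pmatrix}\psi .
\label{eq:lin}
\ee

Going once around a closed curve $\gamma$ gives a monodromy matrix $M_\lambda\in SL(2,\mathbb R)$ for \Eq{eq:lin}. It also gives an increasing map $H_\lambda:\mathbb R\to\mathbb R$ from the initial to the final value of $\vp$, which commutes with shifts by $2\pi$. At each base point on $\gamma$, define the set of directions
\be
I_\lambda=\{\vp:\ H_\lambda(\vp)\geq\vp\}.
\ee
Transport along $\gamma$ carries $I_\lambda$ at one point to $I_\lambda$ at another. Since $H_\lambda$ covers a M\"obius map, an $I_\lambda$ that is not the whole circle is empty, a point, or a closed arc. In the last two cases we define $a_\lambda\geq0$ by
\be
\tr M_\lambda=2\cosh(a_\lambda/2),
\ee
and $dH_\lambda/d\vp=e^{a_\lambda}$ at the lower endpoint of $I_\lambda$. We set
\be
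\cA_\lambda[\gamma]=\tfrac12(a_\lambda+a_{-\lambda})
\ee
and call $\cA=\cA_1$ the {\it monodromy length}. When $\lambda>0$ is fixed, we abbreviate the subscripts $\pm\lambda$ to $\pm$.

On a normal curve $F_\lambda(0)=-\sqrt2\,\theta_k$ and $F_\lambda(\pi)=\sqrt2\,\theta_l$ are negative, so $I_\lambda$ contains neither $0$ nor $\pi$. We say that a normal curve is of {\it BTZ type} if, for $\lambda=1$, both $I_\pm$ are arcs of positive length and
\be
I_+\subset(0,\pi),\qquad I_-\subset(\pi,2\pi).
\label{eq:type}
\ee
The boost~\eqref{eq:boost} rescales the components of $\psi$ by $e^{\pm f/2}$. Hence this property and the value of $\cA$ do not depend on the slice.

\subsection{Area Law}
\label{sec:area}

The energy condition fixes the sign of the curvature of this transport, as Menotti and Seminara observed for the Lorentz holonomy at $\Lambda=0$~\cite{MS}. Let $\varpi_0=u^\perp\cdot Du$. Then
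\be
\begin{gathered}
d\varpi_0=-{\cal K}\varepsilon,\qquad
d\big[K^\lambda(\cdot,u^\perp)\big]=\zeta\wedge\varpi_0-j(u)\,\varepsilon,\\
\zeta\wedge K^\lambda(\cdot,u^\perp)=(\det K+\lambda^2)\,\varepsilon ,
\end{gathered}
\ee
and therefore
\be
d\varpi=\zeta\wedge\varpi-\cE\,\varepsilon,\qquad \cE(u)=\mu+\lambda^2-1+j(u).
\label{eq:curv}
\ee
The $\Lambda$DEC gives $\cE\geq0$ for $|\lambda|\geq1$ and $\cE>0$ for $|\lambda|>1$. From now on $|\lambda|\geq1$.

Consider a family of paths with fixed endpoints, labeled by $\tau$ and moving with outward normal speed $v$. Transport a fixed initial direction along each. Evaluating \Eq{eq:curv} on $(t,\partial_\tau)$ gives
\be
\varpi(\partial_\tau)'=(\partial_\vp F_\lambda)\,\varpi(\partial_\tau)+\cE v .
\label{eq:var}
\ee
That is, displacing an element $ds$ of the path inserts the infinitesimal map $\vp\to\vp+\cE\,v\,ds\,d\tau$ into the transport. Moving part of a closed curve inward thus decreases $H_\lambda$, and shrinks $I_\lambda$, at any base point that has not moved.

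We can also find the change in $a_\lambda$. Suppose $I_\lambda$ is an arc with endpoints $\vp_{1,2}=\vp_0\mp\delta$, where $0<\delta<\pi$, and let $e$ be the unit vector at angle $\vp_0$. Expand
\be
\cE(\vp)=c_0\,\frac{\cos(\vp-\vp_0)-\cos\delta}{\sin\delta}
+\sum_{i=1,2}c_i\,[1-\cos(\vp-\vp_i)] .
\ee
The last two terms are off-diagonal in the eigenbasis of $M_\lambda$, so they do not change its trace at first order. The first is diagonal and has slope $c_0$ at $\vp_1$. Solving for $c_0$ gives
\be
\frac{da_\lambda}{d\tau}=\oint P(\xi_\lambda)\,v\,ds,\qquad
\xi_\lambda=\frac{n\cos\delta+e}{\sin\delta},
\ee
where $P$ is the linear form with $P(n+u)=\cE(u)$. The same $P$ appears for $\lambda$ and $-\lambda$, so
\be
\frac{d\cA_\lambda}{d\tau}=\oint P(\xi)\,v\,ds,\qquad \xi=\tfrac12(\xi_++\xi_-).
\label{eq:first}
\ee

The vectors $\xi_\pm$ are unit and spacelike, so $a_+$ and $a_-$ need not be monotonic separately. Suppose, however, that $I_+$ and $I_-$ are disjoint. Then $\delta_++\delta_-<\pi$ and $e_+\cdot e_-<\cos(\delta_++\delta_-)$. It follows that
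\be
\xi_+\cdot\xi_-=\frac{e_+\cdot e_--\cos\delta_+\cos\delta_-}{\sin\delta_+\sin\delta_-}<-1,
\qquad \cot\delta_++\cot\delta_->0 .
\ee
So $\xi$ is future timelike and $P(\xi)\geq0$. We have obtained an area law: {\it as long as $I_+$ and $I_-$ are disjoint arcs of positive length, $\cA_\lambda$ cannot increase when the curve moves inward.}

\subsection{Comparison with Trapped Curves}
\label{sec:comp}

Let $\Omega$ be compact and connected, with boundary $\sigma\cup X$. Here $\sigma$ is a connected normal curve with $\Omega$ on its inner side. The curve $X$ is nonempty, has $\Omega$ on its outer side, and each of its components is weakly trapped. On each component, $I_\lambda$ then contains $0$ or $\pi$.

Let $\gamma$ be an embedded closed curve homotopic to $\sigma$ and disjoint from $X$. Join a component $X_1$ of $X$ to $\gamma$ by an embedded path in the region between $X$ and $\gamma$, and let $Q_\lambda$ be the transport along it. We will show that
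\be
I_\lambda[\gamma]\supset Q_\lambda\big(I_\lambda[X_1]\big).
\label{eq:comp}
\ee
The argument is that of the Milnor-Wood inequality~\cite{Milnor,Wood}. It uses the translation number $\rot f=\lim_{N\to\infty} f^N(0)/2\pi N$ of an increasing homeomorphism commuting with shifts by $2\pi$. This number is monotonic in $f$, invariant under conjugation, odd under inversion, and obeys $\rot(f_1f_2)\geq\rot f_1+\rot f_2-1$~\cite{Wood,Ghys}.

Slit the region along the path. The resulting surface $W$ is bounded by the other components $X_i$ of $X$ and by a single loop $C$, which runs around $\gamma$, down the slit, backward around $X_1$, and up the slit. The four new corners turn by $2\pi$ in total, so, dropping the subscript $\lambda$,
\be
H[C]=Q\,H[X_1]^{-1}Q^{-1}H[\gamma]-2\pi .
\ee
To prove \Eq{eq:comp} it therefore suffices to show that $H[C](\vp)\geq\vp-2\pi$ for all $\vp$.

Measure angles from a nowhere-vanishing vector field on $W$. The transport around a boundary loop then becomes $\hat H=H+2\pi w$, where $w$ is the winding number of its tangent relative to the field. By the Poincar\'e-Hopf theorem, $w[C]-\sum_i w[X_i]=1-N$, where $N$ is twice the genus of $W$ plus the number of the $X_i$.

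If $N=0$, then $W$ is a disk. Contracting $C$ to its base point and using \Eq{eq:var} gives $\hat H[C]\geq{\rm id}$, which is the claim. If $N\geq1$, cut $W$ into a disk and apply the same fact. This bounds $\hat H[C]$ from below by a product of $N$ maps: a conjugate of each $\hat H[X_i]$ and, for each handle, a map and a conjugate of its inverse. Hence
\be
\rot\hat H[C]\geq\sum_i\rot\hat H[X_i]-(N-1),
\ee
or $\rot H[C]\geq\sum_i\rot H[X_i]\geq0$. A point with $H[C](\vp)\leq\vp-2\pi$ would force $\rot H[C]\leq-1$, so the claim holds in this case too.

In particular, $I_\lambda[\sigma]$ is nonempty for all $|\lambda|\geq1$. It is connected and avoids $0$ and $\pi$, so it lies in one of the two half circles. The values of $\lambda$ for which it meets a given closed half circle form a closed set, so it stays in the same half for all $\lambda\in[1,\infty)$. For large $\lambda$ we have $F_\lambda(\pi/2)>0$ everywhere, and hence $\pi/2\in I_\lambda$. Treating negative $\lambda$ in the same way, we find
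\be
\varnothing\neq I_\lambda[\sigma]\subset(0,\pi),\qquad
\varnothing\neq I_{-\lambda}[\sigma]\subset(\pi,2\pi)\qquad(\lambda\geq1).
\label{eq:halves}
\ee

\section{Outer Entropy}
\label{sec:outer}

The outer entropy $\So{\sigma}$ is the supremum of $A[X_{\rm HRT}]/4G\hbar$ over spacetimes that share the outer wedge of $\sigma$~\cite{EW1}. As in Refs.~\cite{NR,BNR}, we take $\sigma$ to be normal, homologous to the boundary, and of least length on some slice of its outer wedge. The HRT surface then lies in the closure of the inner wedge~\cite{NR}. The maximization reduces to one over initial data between that surface and $\sigma$, on which the HRT surface is minimal (Theorem~4.5 of Ref.~\cite{Wang} and its proof). The data are joined to the exterior by matching the induced metric, expansions, and twist~\cite{EW2}, and slices with null segments are regarded as limits of spacelike ones.

We take this standard formulation as our definition. A {\it fill-in} of $\sigma$ is a compact connected initial data set that obeys the $\Lambda$DEC and has boundary $\sigma\cup X$, such that:
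\begin{enumerate}
\item The length element and $(\theta_k,\theta_l,\omega)$ on $\sigma$ are the given ones, up to a boost~\eqref{eq:boost}.
\item $X$ is nonempty, extremal, and of least length in its homology class.
\end{enumerate}
Then $\So{\sigma}$ is the supremum of $A[X]/4G\hbar$ over fill-ins, and it is zero if there are none. We place no condition on the genus or on the number of components of $X$.

Our main result is that, for every connected normal curve $\sigma$,
\be
\So{\sigma}=
\begin{cases}
\dfrac{1}{4G\hbar}\left({\rm arccosh}\dfrac{\tr M_+}{2}+{\rm arccosh}\dfrac{\tr M_-}{2}\right)&\text{if $\sigma$ is of BTZ type,}\\[3mm]
0&\text{otherwise,}
\end{cases}
\label{eq:main}
\ee
where $M_\pm$ are the monodromies of \Eq{eq:lin} with $\lambda=\pm1$. The first line is $\cA[\sigma]/4G\hbar$, and in that case the supremum is attained.

The second line follows from \Sec{sec:comp}. If a fill-in exists, \Eq{eq:halves} gives \Eq{eq:type}. On an extremal curve both $0$ and $\pi$ belong to $I_\pm$, so by \Eq{eq:comp} each of $I_\pm[\sigma]$ contains two distinct directions. Thus $\sigma$ is of BTZ type.

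\section{Holographic Dual for General Normal Curves}
\label{sec:dual}

It remains to prove the first line of \Eq{eq:main}. We first exhibit a fill-in with $A[X]=\cA[\sigma]$ and then show that none does better.

\subsection{Construction}
\label{sec:constr}

Let $\sigma$ be of BTZ type, with $I_+=[\vp_1,\vp_2]$ and $I_-=[\vp_3,\vp_4]$, so that
\be
0<\vp_1<\vp_2<\pi<\vp_3<\vp_4<2\pi
\label{eq:four}
\ee
at every point. Let $\psi_i=|\psi_i|(\sin\frac{\vp_i}2,\cos\frac{\vp_i}2)^T$ be the corresponding solutions of \Eq{eq:lin}. After one circuit, $\psi_1,\dots,\psi_4$ are multiplied by $e^{-a_+/2}$, $e^{a_+/2}$, $e^{-a_-/2}$, and $e^{a_-/2}$, respectively. The determinants
\be
[ij]=\det(\psi_i,\psi_j)=|\psi_i||\psi_j|\sin\tfrac12(\vp_i-\vp_j)
\ee
are positive for $i>j$. We normalize the constant Wronskians to $[21]=[43]=1$.

Identify AdS$_3$ locally with $SL(2,\mathbb R)$, with metric $-\det dZ$. From the matrices $\Psi_+=(\psi_2,\psi_1)$ and $\Psi_-=(\psi_3,-\psi_4)$, form the curve
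\be
Z(s)=\Psi_-^{-1}\Psi_+=\begin{pmatrix}[42]&[41]\\ {[32]}&[31]\end{pmatrix}.
\ee
To check that it carries the data of $\sigma$, define
\be
{\sf t}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
{\sf k}=\begin{pmatrix}0&0\\ \sqrt2&0\end{pmatrix},\qquad
{\sf l}=\begin{pmatrix}0&-\sqrt2\\0&0\end{pmatrix}.
\ee
Set $t=\Psi_-^{-1}{\sf t}\Psi_+$, and likewise for $k$ and $l$. These vectors form a null frame with $k\cdot l=-1$. The matrix in \Eq{eq:lin} is $\frac12[(\omega\pm1){\sf t}+\theta_k{\sf l}-\theta_l{\sf k}]$, so differentiation gives
\be
Z'=t,\qquad k'=\omega k+\theta_kt,\qquad l'=-\omega l+\theta_lt,
\ee
as required.

All entries of $Z(s)$ are positive. The curve therefore lies in the region $\rho>0$ of the chart
\be
Z=\begin{pmatrix}e^{\chi}\cosh\rho&e^{\eta}\sinh\rho\\ e^{-\eta}\sinh\rho&e^{-\chi}\cosh\rho\end{pmatrix},\qquad
ds^2=d\rho^2+\cosh^2\!\rho\,d\chi^2-\sinh^2\!\rho\,d\eta^2 .
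\ee
It closes under the identification
\be
(\chi,\eta)\sim\big(\chi+\cA[\sigma],\ \eta+\tfrac12(a_--a_+)\big),
\ee
which makes this region the exterior of a BTZ black hole~\cite{BTZ}. By \Eq{eq:four}, all entries of $k$ and $-l$ are also positive, so $\rho$ increases along every outward spacelike normal.

We next need a spacelike slice through the curve. The upper and lower off-diagonal entries of $Z^{-1}Z'$ are $|\psi_1|^2\sin\vp_1>0$ and $-|\psi_2|^2\sin\vp_2<0$. These signs say that $e^{\chi+\eta}\tanh\rho$ increases and $e^{-\chi-\eta}\tanh\rho$ decreases, so $(\chi+\eta)'>0$. The corresponding entries of $Z'Z^{-1}$ are $|\psi_4|^2\sin\vp_4<0$ and $-|\psi_3|^2\sin\vp_3>0$, which give $(\chi-\eta)'>0$ in the same way. The curve is thus a graph $\rho=\rho_\sigma(\chi)$, $\eta=\eta_\sigma(\chi)$, with $|d\eta_\sigma/d\chi|<1$.

Let $\Omega$ be the annulus $\eta=\eta_\sigma(\chi)$, $0\leq\rho\leq\rho_\sigma(\chi)$. It is smooth up to and across $\rho=0$, and its metric is
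\be
d\rho^2+\left[\cosh^2\!\rho-\left(\frac{d\eta_\sigma}{d\chi}\right)^2\sinh^2\!\rho\right]d\chi^2\ \geq\ d\rho^2+d\chi^2 .
\ee
The bifurcation circle $X=\{\rho=0\}$ is extremal and has length $\cA[\sigma]$. By the last inequality no homologous curve is shorter. Hence $\Omega$ is a vacuum fill-in, and $\So{\sigma}\geq\cA[\sigma]/4G\hbar$.

\subsection{Optimization}
\label{sec:opt}

We will prove a statement stronger than the upper bound we need. {\it Let $\Omega$, $\sigma$, and $X$ be as in \Sec{sec:comp}, so that the components of $X$ are only required to be weakly trapped. Then}
\be
\inf_{\gamma}A[\gamma]\leq\cA[\sigma],
\label{eq:QPI}
\ee
{\it where the infimum is over embedded closed curves in $\Omega$ homotopic to $\sigma$.} In a fill-in $A[X]\leq A[\gamma]$ for all such $\gamma$, so \Eq{eq:QPI} completes the proof of \Eq{eq:main}.

We cannot expect to take $\gamma$ to be the outermost marginally-trapped curve, since the analogous surface can be too large even in spherical symmetry~\cite{BenDov}. Instead we move $\sigma$ inward by cutting off small caps, in the spirit of the Perron construction of such surfaces~\cite{Eichmair}, but within a class of curves on which the area law of \Sec{sec:area} applies.

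Fix $\lambda>1$, so that $\cE>0$. Near each component of $X$, add to $K$ a small multiple of $g$ times a cutoff function, with the sign that makes the trapping strict. This preserves $\cE>0$ and changes neither $g$ nor the data on $\sigma$. Sections~\ref{sec:area} and~\ref{sec:comp} used only the sign of $\cE$, so their conclusions for $\pm\lambda$ still hold. There is now an arc $J_0$ of fixed width, centered on $\vp=0$ or $\pi$, on which $F_{\pm}>0$ all along the component. Hence
\be
J_0\subset I_+[X]\cap I_-[X].
\label{eq:J0}
\ee
We also extend the data to a thin collar beyond $\partial\Omega$ on which $\cE>0$.

\subsubsection{Framed loops}

A {\it frame} is a pair of distinct unit vectors $u_\pm$ at a point, with angles $\vp_+<\vp_-<\vp_++2\pi$. Write $m=\frac12(\vp_++\vp_-)$ and $\Delta=\frac12(\vp_--\vp_+)$. Fix $0<c<1$ and define the {\it heading} of the frame to be the direction with angle
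\be
\Theta(\vp_+,\vp_-)=m-\arccos(c\sin\Delta).
\ee
This direction does not depend on the axis from which angles are measured. One checks directly that
\be
\frac{\partial\Theta}{\partial\vp_\pm}\geq\frac{1-c}2,\qquad
\frac{\partial\Theta}{\partial\vp_+}+\frac{\partial\Theta}{\partial\vp_-}=1,\qquad
\Theta(\vp_-,\vp_++2\pi)=\Theta(\vp_+,\vp_-)+\pi .
\label{eq:Theta}
\ee

A {\it framed loop} is an embedded, piecewise smooth closed curve $\gamma\subset\Omega-X$, homotopic to $\sigma$, carrying a piecewise smooth frame with the following properties:
\begin{enumerate}
\item The heading is the tangent $t$.
\item The {\it slacks} $db_\pm=[\vp_\pm'-F_\pm(\vp_\pm)]\,ds$ are nonnegative. At a corner, $u_\pm$ rotate counterclockwise through nonnegative angles, which count as slack, and $t$ turns by the resulting change in $\Theta$. We regard a corner as carrying all the linearly interpolated frames.
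\item At every point, the frame and the sets $I_\pm[\gamma]$ are ordered as
\be
\vp_+\leq I_+<\vp_-\leq I_-<\vp_++2\pi .
\label{eq:order}
\ee
\end{enumerate}
By Eqs.~\eqref{eq:comp}, \eqref{eq:J0}, and~\eqref{eq:order}, $I_\pm$ are disjoint arcs of positive length. So the area law applies to framed loops.

With angles measured from $\nu$, condition~1 reads $\Theta=\pi/2$. This gives $\pi-m=\arcsin(c\sin\Delta)<\min(\Delta,\pi-\Delta)$, and so
\be
\sin m=c\sin\Delta,\qquad 0<\vp_+<\pi<\vp_-<2\pi .
\label{eq:c}
\ee
Since $F_+-F_-=2\lambda\sin\vp$, condition~2 then implies $\vp_+'>F_-(\vp_+)$ and $\vp_-'>F_+(\vp_-)$. Both $\vp_\pm$ are therefore periodic supersolutions of both transport equations, with $\vp_-\notin I_+$ and $\vp_+\notin I_-$. The endpoints of $I_\pm$ are periodic solutions, and these cannot cross a periodic supersolution. Consequently, given conditions~1 and~2, it is enough to check \Eq{eq:order} at one point.

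For $c$ close to $1$, the curve $\sigma$ is a framed loop with $\vp_+=\arccos c$ and $\vp_-=\pi+\arccos c$. Condition~2 holds because $F_\pm(0)$ and $F_\pm(\pi)$ are negative, and condition~3 holds by \Eq{eq:halves}.

A {\it ray} is a framed curve that follows its heading with no slack. Rays solve a smooth ordinary differential equation, so a point and a frame determine one. The frame cannot degenerate along a ray, because $u_+=u_-$ forces $u_\pm=\nu$ or $u_\pm=-\nu$, where $F_+=F_-$, and this is an invariant condition. By \Eq{eq:Theta}, the rotation rate of the tangent is a convex combination of those of $u_\pm$. Hence rays have geodesic curvature at most $\kappa_0=\max|K|+\lambda$ in absolute value. Define
\be
L_0=A[\sigma]+\kappa_0\,{\rm Area}(\Omega).
\ee
Below, a constant is called {\it uniform} if it depends only on the data, $\lambda$, and $c$. We write $C$ for any such positive constant.

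\subsubsection{Uniform bounds}
\label{sec:unif}

Let $\gamma$ be a framed loop with $A[\gamma]\leq L_0$. Any point of $\gamma$ can be reached from $X$ by an embedded path of uniformly bounded length: take a shortest path from $X$ to $\gamma$ and then follow $\gamma$ on its inner side. Since $\partial_\vp F_\pm$ is bounded, transport along such a path distorts angles by a bounded factor. By Eqs.~\eqref{eq:comp} and~\eqref{eq:J0}, $I_\pm[\gamma]$ thus contains an arc of uniform half-width $\delta_0$ around $w_\pm$, the $\pm\lambda$-transport of the center of $J_0$. Decreasing $\delta_0$, we may assume that this remains true as $w_\pm$ are transported once around $\gamma$ in either direction. Equations~\eqref{eq:Theta} and~\eqref{eq:order} now give
\be
\delta_0\leq\Delta\leq\pi-\delta_0,\qquad
\delta_0\leq\Theta(w_+,w_-)-\Theta(\vp_+,\vp_-)\leq\pi-\delta_0 .
\label{eq:margin}
\ee
In words, the heading of $(w_+,w_-)$ points to the inner side of $\gamma$, at an angle of at least $\delta_0$ from the tangent line. This heading rotates at a bounded rate along $\gamma$ and is continuous at corners. In particular, each corner turns left by at most $\pi-2\delta_0$.

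There is also a uniform $\delta_1>0$ with the following two properties.
\begin{enumerate}
\item[(a)] {\it The distance from $\gamma$ to $X$ is at least $\delta_1$.} Along a shorter path the two transports nearly agree, so Eqs.~\eqref{eq:comp} and~\eqref{eq:J0} would make $I_+$ and $I_-$ overlap.
\item[(b)] {\it If two points of $\gamma$ are joined through the inner region by a path shorter than $\delta_1$, their tangents are not within $\delta_1$ of being opposite.} To see this, follow a path from $X$ as above until it first meets the short path, and continue along the latter to either end. This gives nearly the same $w_\pm$ at both ends. By \Eq{eq:margin}, the tangents differ by at most $\pi-2\delta_0+O(\delta_1)$.
\end{enumerate}

\subsubsection{Cutting off a cap}

Suppose that $\gamma$ is a framed loop with
\be
A[\gamma]\leq A[\sigma]+\kappa_0\times(\text{area between $\sigma$ and $\gamma$}),
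\label{eq:len}
\ee
so that $A[\gamma]\leq L_0$. Suppose also that its total slack $\oint(db_++db_-)$ is at least $\epsilon$. We will construct a new framed loop that obeys \Eq{eq:len}, has no larger $\cA_\lambda$, and encloses less area by at least $\epsilon^2/C$.

Let $r$ be a small uniform length. Some arc of $\gamma$ of length at most $r$ carries slack at least $\epsilon r/2L_0$. Choose a point $o$ on this arc, and a frame carried by $o$, that divide this slack in half.

Draw the geodesic of $g$ through $o$ along the heading of $(w_+,w_-)$, with arclength $y$. Transport $u_\pm$ along it with parameters $\pm\lambda$, and from each of its points draw the ray with that frame, with arclength $x$. By \Eq{eq:margin}, $(x,y)$ are positively oriented coordinates on a box of uniform size, with uniformly bounded geometry. The box carries a smooth frame $\tilde u_\pm$ whose heading is $\partial_x$. For this frame $\varpi$ vanishes along the rays and along $x=0$, so $\varpi=B_\pm\,dy$ with $B_\pm(0,y)=0$. Equation~\eqref{eq:curv} gives $\partial_xB_\pm=\zeta(\partial_x)B_\pm-\cE\,\varepsilon(\partial_x,\partial_y)$, and hence
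\be
xB_\pm\leq0 .
\label{eq:B}
\ee

Let $s=0$ at $o$. By \Eq{eq:margin}, we can choose $r$ so small that the arc $|s|\leq2r$ lies in the box and is a graph $y=f(x)$ of uniformly bounded slope, with $x$ increasing. We can also arrange that $|\Theta-\tilde\Theta|\leq\pi-\delta_0$ on this arc, where $\Theta$ and $\tilde\Theta$ are the headings of the two frames. The differences $U_\pm=\vp_\pm-\tilde\vp_\pm$ vanish at $o$ and obey
\be
dU_\pm=db_\pm+\big[F_\pm(\vp_\pm)-F_\pm(\tilde\vp_\pm)-B_\pm y'\big]ds,\qquad
y'=|\nabla y|\sin(\Theta-\tilde\Theta).
\label{eq:U}
\ee

Consider $s\geq0$, where $B_\pm\leq0$, and let $V=\max(0,-U_+,-U_-)$. By \Eq{eq:Theta}, $y'\geq-CV$. Then \Eq{eq:U} gives $dV\leq CV\,ds$, so $V=0$. Thus $U_\pm\geq0$ and $y'\geq0$, which imply $dU_\pm\geq db_\pm-CU_\pm\,ds$. Using \Eq{eq:Theta} once more,
\be
y'(s)\geq\frac1C\int_0^s(db_++db_-),
\ee
while $y=0$ for as long as this integral vanishes. The same argument run backward gives $U_\pm\leq0$ and the corresponding bound on $-y'$ for $s\leq0$. Therefore $f$ vanishes on an interval containing $0$, possibly a single point, and rises strictly on either side of it. At both ends of the arc, $f$ exceeds a height $h_0=\epsilon/C$.

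For $0<h\leq h_0$, define the {\it cap} $\{f(x)\leq y\leq h\}$. Let $\gamma_h$ be $\gamma$ with the lower boundary of the cap replaced by the ray $y=h$, carrying the frame $\tilde u_\pm$. Suppose for the moment that the cap meets neither $X$ nor the rest of $\gamma$, as is true for small $h$. Then $\gamma_h$ is embedded and satisfies condition~1. Condition~2 holds at the two new corners, because $U_\pm\leq0$ at the first and $U_\pm\geq0$ at the second. At a point that has not moved, the sets $I_\pm$ have only shrunk, so condition~3 holds. Finally, the exterior derivative of the unit one-form dual to $\partial_x$ is the geodesic curvature of the rays times $\varepsilon$. Stokes' theorem then gives
\be
A[\gamma_h]\leq A[\gamma]+\kappa_0\,{\rm Area}({\rm cap}),
\ee
so $\gamma_h$ is a framed loop obeying \Eq{eq:len}.

In fact, the cap never meets $X$ or the rest of $\gamma$. Otherwise, let $h_*\leq h_0$ be the first value at which it does. The contact point is then an interior point of the top edge $y=h_*$. It cannot lie on $X$, by property~(a) applied to $\gamma_h$ as $h\uparrow h_*$. Suppose it lies on $\gamma$. Near that point, the inner region of $\gamma$ contains the half-neighborhood $y<h_*$. Corners of $\gamma$ turn left, so $\gamma$ must be tangent to the ray there, and oppositely directed. This contradicts property~(b) for $\gamma_h$ as $h\uparrow h_*$.

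All the $\gamma_h$ with $h\leq h_0$ are thus framed loops, and the area law gives $\cA_\lambda[\gamma_{h_0}]\leq\cA_\lambda[\gamma]$. Since $f(0)=0$ and $f$ has bounded slope, the cap has area at least $h_0^2/C$, as claimed.

\subsubsection{The final loop}

Start from $\sigma$ and cut off caps for as long as the total slack is at least $\epsilon$. Since $\Omega$ has finite area, this stops after finitely many steps. We are left with a framed loop $\gamma$ of length at most $L_0$, with total slack less than $\epsilon$ and $\cA_\lambda[\gamma]\leq\cA_\lambda[\sigma]$.

From any base point, let $\hat\vp_\pm$ be the exact $\pm\lambda$-transports of $\vp_\pm$ around $\gamma$, and define $\hat m$ and $\hat\Delta$ from them. By Gr\"onwall's inequality, $\hat\vp_\pm=\vp_\pm+O(\epsilon)$ with a uniform constant. Equation~\eqref{eq:F} and the sum-to-product formulas give the identity
\be
\partial_\vp F_+(\hat\vp_+)+\partial_\vp F_-(\hat\vp_-)
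=2(\log\sin\hat\Delta)'+2\lambda\,\frac{\sin\hat m}{\sin\hat\Delta}.
\ee
Integrating it around $\gamma$, and using Eqs.~\eqref{eq:c} and~\eqref{eq:margin}, we find
\be
\log\frac{dH_+}{d\vp}(\vp_+)+\log\frac{dH_-}{d\vp}(\vp_-)=2\lambda c\,A[\gamma]+O(\epsilon).
\label{eq:final}
\ee

The matrices $M_\pm$ are uniformly bounded, because $\kappa$ and the corners contribute only rotations. Composing $H_\pm$ with a rotation through an angle $O(\epsilon)$ makes $\vp_\pm$ a fixed point. This leaves the derivative there unchanged and alters the trace by $O(\epsilon)$. Hence the two logarithms in \Eq{eq:final} are at most $a_\pm[\gamma]+O(\sqrt\epsilon)$, and
\be
\lambda c\,A[\gamma]\leq\cA_\lambda[\gamma]+O(\sqrt\epsilon)\leq\cA_\lambda[\sigma]+O(\sqrt\epsilon).
\ee
Now let $\epsilon\to0$, then $c\to1$, and then $\lambda\to1$. Since $\cA_\lambda[\sigma]$ is continuous in $\lambda$, this proves \Eq{eq:QPI} and with it \Eq{eq:main}.

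\subsection{Cases of Interest}

Evaluating \Eq{eq:main} requires only the solution of a linear ordinary differential equation on $\sigma$. We consider three situations in which more can be said.

\subsubsection{Rotational symmetry}

If $\theta_k$, $\theta_l$, and $\omega$ are constant, $\sigma$ is of BTZ type exactly when $1-|\omega|>\sqrt{-2\theta_k\theta_l}$. In that case
\be
\So{\sigma}=\frac{A[\sigma]}{8G\hbar}\left[\sqrt{(1+\omega)^2+2\theta_k\theta_l}+\sqrt{(1-\omega)^2+2\theta_k\theta_l}\right].
\ee
This is the entropy of the BTZ black hole whose exterior contains the circle, the case studied in Refs.~\cite{BNR,SW}. For $\omega=0$ it is the $D=3$ formula of Ref.~\cite{NR}. Our proof shows that no interior, however asymmetric, exceeds this value.

\subsubsection{Vanishing entropy}

If $\sigma$ bounds a disk of pure AdS, \Eq{eq:var} gives $H_\pm(\vp)=\vp-2\pi$. The sets $I_\pm$ are then empty, and $\So{\sigma}=0$ whatever the shape of $\sigma$. This extends the result of Ref.~\cite{NR} for round circles.

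The outer entropy also vanishes for every normal curve when $\Lambda\geq0$, in keeping with the absence of black holes in that case~\cite{Ida}. For general $\Lambda$, the term $\lambda^2-1$ in \Eq{eq:curv} becomes $\lambda^2+\Lambda$, so $\cE\geq0$ for all real $\lambda$. Given a fill-in, the argument for \Eq{eq:halves} would keep $I_\lambda[\sigma]$ in a single half circle from $\lambda=-\infty$ to $\lambda=+\infty$, which is impossible.

\subsubsection{The Penrose inequality}

Consider a slice with one asymptotic end, compact otherwise, whose inner boundary $X$ is nonempty and has weakly trapped components. Suppose that near infinity the metric has the Brown-Henneaux form~\cite{BH,Banados}
\be
ds^2=\frac{dz^2-dx^+dx^-}{z^2}+\cL_+(dx^+)^2+\cL_-(dx^-)^2+o(1),
\ee
where $x^\pm=x^0\pm x^1$ and $x^1\sim x^1+2\pi$. We assume that the remainder has only $dx^\pm$ components and is still $o(1)$ after applying $z\partial_z$ or $\partial_\pm$, and that the slice is $x^0=0$ for small $z$. The mass and angular momentum are given by
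\be
M\pm J=\frac1{4\pi G}\oint\cL_\pm\,dx^1 .
\ee

The circles of small constant $z$ are normal. They have $ds=[1+O(z^2)]\,dx^1/z$ and
\be
\kappa=1-z^2(\cL_++\cL_-)+o(z^2),\qquad
\omega=z^2(\cL_+-\cL_-)+o(z^2),\qquad p=O(z^3).
\ee
Substitute $q_\pm=(2/z)\tan\frac12(\vp\mp\frac\pi2)$ in the transport equations for $\lambda=\pm1$. The results are Riccati equations whose coefficients converge uniformly, as $z\to0$, to those of
\be
\frac{dq_\pm}{dx^1}=2\cL_\pm-\frac12q_\pm^2 .
\label{eq:ric}
\ee
These are the Riccati forms of the Hill equations $d^2\Phi/d(x^1)^2=\cL_\pm\Phi$, whose monodromies are familiar invariants of the asymptotic data~\cite{SY,CW}.

By \Eq{eq:halves}, for each $z$ there are periodic solutions that avoid $q=\infty$. So \Eq{eq:ric} has periodic solutions with zero winding on $\mathbb R\cup\{\infty\}$. These are finite, because $q=\infty$ can be crossed in only one direction. The exponents $a_\pm$ therefore converge to $a_\pm^\infty=|\oint q_\pm\,dx^1|$. Integrating \Eq{eq:ric} gives $\oint q_\pm^2\,dx^1=16\pi G(M\pm J)$, so $M\geq|J|$.

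Let $A_{\min}$ be the infimum of the lengths of curves on the slice that enclose $X$. Equation~\eqref{eq:QPI} and the Cauchy-Schwarz inequality yield
\be
A_{\min}\ \leq\ \frac{a_+^\infty+a_-^\infty}{2}\ \leq\ \pi\sqrt{8G(M+J)}+\pi\sqrt{8G(M-J)} .
\label{eq:penrose}
\ee
The right-hand side is the horizon length of the BTZ black hole with charges $M$ and $J$, which saturates both inequalities. This is the spacetime Penrose inequality with angular momentum, with no assumption of symmetry or maximality of the slice. The middle expression is a strictly stronger bound unless both $\cL_\pm$ are constant.

\subsection{The Second Law}

Let $\sigma(\tau)$ be a smooth family of normal curves in a spacetime obeying the $\Lambda$DEC. Suppose it moves along $\alpha l^a+\beta k^a$ with $\alpha\leq0\leq\beta$. Examples include the normal leaves of a spacelike generalized holographic screen~\cite{NR} and smooth normal cuts of an event horizon.

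For spacelike motion, choose the slice swept out by the family, so that $v\nu=\alpha l+\beta k$ and $vn=\beta k-\alpha l$. For $\lambda=1$ we have $P=8\pi G\,T(n,\cdot)$. The variation of a monodromy is linear in the displacement, so the formulas of \Sec{sec:area} extend to null motion as well. By \Eq{eq:var}, the maps $H_\pm$ increase along the family, up to conjugation. The sets $I_\pm$ cannot cross $0$ or $\pi$, so a curve of BTZ type remains of BTZ type. Equations~\eqref{eq:first} and~\eqref{eq:main} then give
\be
\frac{d}{d\tau}\So{\sigma(\tau)}=\frac{2\pi}{\hbar}\oint T_{ab}\,\xi^a\,(\beta k^b-\alpha l^b)\,ds\ \geq\ 0 .
\label{eq:second}
\ee
This is an exact Clausius relation. The entropy grows by the flux of energy measured with the future timelike vector $\xi$, which is determined by the data on the leaf. In the symmetric case with $\omega=0$,
\be
\xi^a=\frac{\theta_kl^a-\theta_lk^a}{\sqrt{1+2\theta_k\theta_l}},
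\ee
and \Eq{eq:second} reduces to the $D=3$ second law of Ref.~\cite{NR}.

\section{Conclusions}
\label{sec:concl}

We have computed the outer entropy of every normal curve in three-dimensional gravity coupled to matter obeying the $\Lambda$DEC. The answer, \Eq{eq:main}, is the entropy of the BTZ black hole with the same monodromies when the curve is of BTZ type, and zero otherwise. In $D=3$, this removes the symmetry assumption from the holographic dual of the event horizon found in Ref.~\cite{NR}. It also proves the optimality of vacuum interiors conjectured in Ref.~\cite{BNR}, and shows that the pure-gravity bound of Ref.~\cite{SW} holds for normal curves in the presence of classical matter. The same argument gave the Penrose inequality~\eqref{eq:penrose}, and the entropy obeys the second law~\eqref{eq:second}.

Several questions remain. Our proof relies on the fact that in three dimensions the curvature is fixed locally by the matter, and it says nothing about the conjecture of Ref.~\cite{BNR} for $D\geq4$. The $\Lambda$DEC excludes scalars with negative mass squared, which are common in AdS/CFT, and we have not included quantum corrections. Finally, $\cA[\sigma]$ is a sum of two chiral terms of which only the total is shown to be monotonic. It would be useful to identify the boundary coarse-graining that has this property.

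\end{document}
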